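\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{mathrsfs}
\let\mathcal\mathscr

\def\P{{\bf P}}
\def\C{{\bf C}}
\def\cE{{\mathcal E}}
\def\cO{{\mathcal O}}
\def\lra{\longrightarrow}

\newenvironment{proof}{\trivlist \item[\hskip\labelsep{\sc
Proof.}]\rm}{\hfill$\square$\bigskip\endtrivlist}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newtheorem{remas}[theo]{Remarks}

\begin{document}

\title{A SHORT PROOF OF DEBARRE'S THEOREM\\ ON AMPLE COTANGENT BUNDLES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Ampleness of the cotangent bundle is a very strong form of hyperbolicity, and
varieties with this property are not easy to construct. Debarre found a large
supply of them in abelian varieties, answering a question of Lazarsfeld. Let
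$L_1,\dots,L_c$ be very ample line bundles on an abelian variety $A$ of
dimension $n$ and let $H_i\in|L_i^{e_i}|$ be general. He proved that the
cotangent bundle of $H_1\cap\dots\cap H_c$ is $\max(n-2c,0)$-ample, hence ample
for $c\ge n/2$, when $A$ is simple and $e_2,\dots,e_c>n$, and also when $A$ is
arbitrary and $e_2,\dots,e_c$ are large and divisible enough (\cite{deb},
Theorems 7 and 9).\footnote{References to \cite{deb} follow the numbering of the
corrected arXiv text.}

His proof adds the hypersurfaces one at a time. It rests on Benoist's bound for
the dimension of the set of hypersurfaces whose intersection with a given variety
is not integral (\cite{ben}; see also \cite{cor}) and on a cohomological argument
on normalizations. When $A$ is not simple, it also requires a study of the abelian
subvarieties of $A$, in which control of the exponents is lost. The later methods
of Brotbek--Darondeau and Xie (\cite{bd}, \cite{xie}) give ample cotangent bundles
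in any smooth projective variety, but they are much more involved, and the bounds
obtained from them in \cite{xie} and \cite{deng} are more than exponential in $n$.

In section~\ref{s1}, we show by a single dimension count that {\em Debarre's
theorem holds on every abelian variety as soon as $e_2,\dots,e_c\ge n$, and $H_1$
may be any smooth ample hypersurface.} There is no induction, no use of
integrality of hypersurface sections, and no distinction between simple and
nonsimple abelian varieties.

As in \cite{deb}, the problem is to bound the dimension of the locus where a
constant vector field is tangent to the intersection. We count $n$-tuples of
points of this locus. One excess dimension in the locus produces $n$ excess
dimensions in its $n$th power, and the $n-1$ parameters of the vector field cannot
absorb them. The closest precedent known to us is a lemma of Bogomolov (the last
lemma of \cite{deb}, \S3.1), where a projection is shown to be finite by counting
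pairs of points in its fibers.

Section~\ref{s2} is a complement and is not needed for the above. By choosing the
number of points more carefully, we show that the conclusion also holds
{\em whenever all the exponents are at least $2$,} whatever the dimension.

The ground field is $\C$, and $A$ always denotes an abelian variety of dimension
$n\ge2$ (in dimension $1$, the intersections are finite). Projective bundles
parametrize quotients of rank $1$. A vector bundle $\cE$ is $k$-ample in the sense
of Sommese (\cite{som}) if some positive power of $\cO_{\P(\cE)}(1)$ is globally
generated and defines a morphism with fibers of dimension $\le k$; for $k=0$, this
is ampleness.

\section{Complete intersections in abelian varieties}\label{s1}

Set $P=\P(\Omega_{A,0})$. This projective space of dimension $n-1$ parametrizes
the classes $[\partial]$ of nonzero constant vector fields $\partial$ on $A$. For
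$x\in A$, let $\xi_\partial(x)\subset A$ be the subscheme of length $2$ supported
at $x$ and tangent to $\partial$. For a subscheme $X$ of $A$, set
$$X_\partial=\{x\in X\mid \partial(x)\in T_{X,x}\}
=\{x\in A\mid \xi_\partial(x)\subset X\}.$$
The following criterion is classical (\cite{deb}, Proposition 1); we include its
proof.

\begin{prop}\label{crit}
Let $X$ be a smooth subvariety of $A$. If $\dim(X_\partial)\le k$ for all
$[\partial]\in P$, then $\Omega_X$ is $k$-ample.
\end{prop}

\begin{proof}
The surjection $\Omega_{A,0}\otimes\cO_X\to\Omega_X$ identifies $\P(\Omega_X)$
with the set of pairs $([\partial],x)\in P\times X$ such that $x\in X_\partial$,
and $\cO_{\P(\Omega_X)}(1)$ with the pull-back of $\cO_P(1)$. This line bundle is
therefore globally generated, and each fiber of the morphism it defines lies in
some $\{[\partial]\}\times X_\partial$.
\end{proof}

\subsection{The dimension count}

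\begin{theo}\label{main}
Let $H_1$ be a smooth ample hypersurface in $A$, let $L_2,\dots,L_c$ be very ample
line bundles on $A$, and let $e_2,\dots,e_c\ge n$. For general divisors
$H_2\in|L_2^{e_2}|,\dots,H_c\in|L_c^{e_c}|$, the intersection
$X=H_1\cap\dots\cap H_c$ is smooth and $\Omega_X$ is $\max(n-2c,0)$-ample.
\end{theo}

\begin{proof}
By Bertini's theorem, $X$ is smooth of codimension $c$ (or empty). Set
$m=\max(n-2c,0)$. By Proposition~\ref{crit}, it suffices to show
$\dim(X_\partial)\le m$ for all $[\partial]\in P$.

Note first that $\dim((H_1)_\partial)\le n-2$ for all $[\partial]$. Otherwise,
$\partial$ would be everywhere tangent to the smooth connected hypersurface $H_1$,
and its flow, which consists of translations, would preserve $H_1$. But only
finitely many translations preserve an ample divisor (\cite{mum}, \S6,
Application~1).

Let $\ell_{i,\partial}(x)$ be the line spanned by $\xi_\partial(x)$ in the
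projective embedding of $A$ given by $L_i$. Say that a tuple of points $(x_a)$ of
$A$ is {\em $\partial$-separated} if
$$x_a\notin\ell_{i,\partial}(x_b)\qquad\hbox{for all $a\ne b$ and all $i$.}$$
This is an open condition on $[\partial]$ and the points. Consider the locally
closed subset
$$T=\{([\partial],x_1,\dots,x_n)\in P\times A^n\mid
x_1,\dots,x_n\in(H_1)_\partial\hbox{ are $\partial$-separated}\},$$
which has dimension at most $n-1+n(n-2)$. Set
$S=\prod_{i=2}^cH^0(A,L_i^{e_i})$ and
$$I=\{(s,[\partial],x_1,\dots,x_n)\in S\times T\mid
s_i\hbox{ vanishes on }\xi_\partial(x_a)\hbox{ for all $i$ and $a$}\}.$$
By Lemma~\ref{interp} below, the fibers of $I\to T$ are linear subspaces of $S$ of
codimension $2n(c-1)$. Hence
$$\dim(I)-\dim(S)\le n-1+n(n-2)-2n(c-1)=n(n-2c+1)-1.$$
For $s$ general in $S$, the fiber $I_s$ of $I\to S$ therefore satisfies
\begin{equation}\label{count}
\dim(I_s)<n(m+1).
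\end{equation}

Let $H_2,\dots,H_c$ be defined by such an $s$, and suppose that some $X_\partial$
has an irreducible component $F$ of dimension at least $m+1$. Since $F$ has
positive dimension and $A$ contains no rational curves, $F$ is not contained in a
line. Each condition $x_a\in\ell_{i,\partial}(x_b)$ thus defines a proper closed
subset of the irreducible variety $F^n$, so the $\partial$-separated tuples form a
dense open subset $U$ of $F^n$. Then $I_s$ contains $\{[\partial]\}\times U$,
whose dimension is at least $n(m+1)$. This contradicts (\ref{count}).
\end{proof}

It remains to check that the linear conditions defining $I$ are independent. This
is the usual interpolation by products of linear forms.

\begin{lemm}\label{interp}
Embed $A$ by a very ample line bundle $L$ and let $\ell_\partial(x)$ be the line
spanned by $\xi_\partial(x)$. Let $x_1,\dots,x_p$ be points of $A$ such that
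$x_a\notin\ell_\partial(x_b)$ for all $a\ne b$. For $e\ge p$, the restriction
\begin{equation}\label{res}
H^0(A,L^e)\lra\bigoplus_{a=1}^pH^0(\xi_\partial(x_a),L^e)\simeq\C^{2p}
\end{equation}
is surjective.
\end{lemm}

\begin{proof}
Fix $a$. For each $b\ne a$, choose a linear form $h_b$ that vanishes on
$\ell_\partial(x_b)$ but not at $x_a$. The product $h=\prod_{b\ne a}h_b$ is a
section of $L^{p-1}$ that vanishes on $\xi_\partial(x_b)$ for all $b\ne a$ and is
invertible at $x_a$. Since $L^{e-p+1}$ is very ample, its sections restrict onto
$H^0(\xi_\partial(x_a),L^{e-p+1})$. The image of $h\cdot H^0(A,L^{e-p+1})$ under
(\ref{res}) is therefore the $a$th summand.
\end{proof}

\subsection{Consequences}

Letting $H_1$ vary, we obtain Theorems 7 and 9 of \cite{deb} at the same time,
with a slightly better bound in the first and with no divisibility condition in
the second.

\begin{coro}\label{debarre}
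Let $L_1,\dots,L_c$ be very ample line bundles on $A$, let $e_1\ge1$, and let
$e_2,\dots,e_c\ge n$. For $(H_1,\dots,H_c)$ general in
$|L_1^{e_1}|\times\dots\times|L_c^{e_c}|$, the cotangent bundle of
$H_1\cap\dots\cap H_c$ is $\max(n-2c,0)$-ample. In particular, it is ample if
$c\ge n/2$.
\end{coro}

\begin{proof}
Consider the tuples whose intersection $X$ is smooth of codimension $c$ (or empty)
and satisfies $\dim(X_\partial)\le\max(n-2c,0)$ for all $[\partial]$. They form an
open set, by semicontinuity of fiber dimension and because $P\times A$ is
projective. Since $|L_1^{e_1}|$ has smooth members, the proof of
Theorem~\ref{main} shows that this set is not empty.
\end{proof}

\begin{remas}\upshape
(1) For $n=4$ and $c=2$, Theorem~\ref{main} says that any smooth ample
hypersurface in an abelian fourfold meets a general member of $|L^e|$, with $L$
very ample and $e\ge4$, in a surface with ample cotangent bundle. This contains
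the four-dimensional result that is proved separately in \cite{deb} (Theorem 10).

(2) Apart from its smoothness, we used $H_1$ only through the bound on
$\dim((H_1)_\partial)$. If $Y\subset A$ is any smooth subvariety with
$\dim(Y_\partial)\le k$ for all $[\partial]$, the same count shows that
$\Omega_{Y\cap H}$ is $\max(k-2,0)$-ample for $L$ very ample, $e\ge n$, and
$H\in|L^e|$ general.
\end{remas}

\section{Exponents independent of the dimension}\label{s2}

The count above uses $n$ points, and this is the source of the bound $e_i\ge n$.
Fewer points suffice when the lines attached to them are in special position,
because such configurations depend on fewer parameters. When the lines are in
general position, quadrics suffice for the interpolation. Sorting excess
components according to a linear span is a known device for hypersurfaces in
projective space (see \cite{ep} and \cite{tse}); here we apply it to the lines
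$\ell_{i,\partial}(x)$.

\begin{theo}\label{two}
Let $L_1,\dots,L_c$ be very ample line bundles on $A$ and let
$e_1,\dots,e_c\ge2$. For general divisors
$H_1\in|L_1^{e_1}|,\dots,H_c\in|L_c^{e_c}|$, the cotangent bundle of
$X=H_1\cap\dots\cap H_c$ is $\max(n-2c,0)$-ample.
\end{theo}

\begin{proof}
We use the notation of the proof of Theorem~\ref{main}, except that $i$ now runs
from $1$ to $c$ and $S=\prod_{i=1}^cH^0(A,L_i^{e_i})$. For $p\ge2$, let $T_p$ be
the constructible set of all $([\partial],x_1,\dots,x_p)\in P\times A^p$ such that
\begin{itemize}
\item[\rm (i)] for every $i$, the restriction (\ref{res}) is surjective for
$L_i^{e_i}$;
\item[\rm (ii)] for some $i$, the line $\ell_{i,\partial}(x_p)$ meets the span of
the lines $\ell_{i,\partial}(x_a)$ with $1\le a\le\lceil p/2\rceil$.
\end{itemize}
By (i), only finitely many $T_p$ are nonempty. The span in (ii) does not depend on
$x_p$ and has dimension at most $2\lceil p/2\rceil-1\le p$. Once $[\partial]$ and
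$x_1,\dots,x_{p-1}$ are fixed, Lemma~\ref{meet} below confines $x_p$ to a set of
dimension at most $p$. Hence
$$\dim(T_p)\le n-1+n(p-1)+p=p(n+1)-1.$$
Define $I_p\subset S\times T_p$ by the vanishing of every $s_i$ on every
$\xi_\partial(x_a)$. By (i), these are $2pc$ independent conditions, so
$$\dim(I_p)-\dim(S)\le p(n-2c+1)-1<p(m+1).$$
For $s$ general, the fiber of $I_p$ over $s$ thus has dimension $<p(m+1)$ for all
$p$. As before, this excludes a component $F$ of $X_\partial$ of dimension at
least $m+1$, provided we find $p\ge2$ such that $T_p$ contains
$([\partial],x_1,\dots,x_p)$ for $(x_1,\dots,x_p)$ general in $F^p$.

Call $j$ lines {\em independent} if their span has dimension $2j-1$; this is an
open condition. Let $j\ge1$ be the largest integer such that, for every $i$, the
lines $\ell_{i,\partial}$ attached to $j$ general points of $F$ are independent.
Set $p=\max(2j-1,2)$, so that $\lceil p/2\rceil=j<p$, and let $(x_1,\dots,x_p)$ be
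general in $F^p$. For every $i$, any $j$ of the lines $\ell_{i,\partial}(x_a)$ are
independent. By the maximality of $j$ and the irreducibility of $F^{j+1}$, there
is an $i$ for which no $j+1$ of them are. This gives (ii).

If $j=1$, then $p=2$. A general pair of points of $F$ is $\partial$-separated, so
(i) follows from Lemma~\ref{interp}.

If $j\ge2$, fix $i$ and $a$, and divide the $2j-2$ lines $\ell_{i,\partial}(x_b)$
with $b\ne a$ into two groups of $j-1$. Their spans $\Lambda$ and $\Lambda'$ are
both disjoint from $\ell_{i,\partial}(x_a)$. Choose a form $h$ of degree
$e_i-1\ge1$ that vanishes on $\Lambda$ but not at $x_a$. The linear forms $h'$
that vanish on $\Lambda'$ restrict onto all linear forms on
$\ell_{i,\partial}(x_a)$. The images of the products $hh'$ under (\ref{res})
therefore fill the $a$th summand. This gives (i).
\end{proof}

The lemma that we used comes from the fact that $\partial$ spans a trivial line
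bundle.

\begin{lemm}\label{meet}
Embed $A$ in $\P^N$ and fix $[\partial]\in P$. For any linear subspace $\Lambda$
of $\P^N$, the set of points $x\in A$ such that $\ell_\partial(x)$ meets $\Lambda$
has dimension at most $\dim(\Lambda)$.
\end{lemm}

\begin{proof}
This set is the image in $A$ of
$\{(x,q)\in A\times\Lambda\mid q\in\ell_\partial(x)\}$, so it is enough to show
that a point $q$ lies on $\ell_\partial(x)$ for only finitely many $x$. If not,
there is an integral projective curve $C\subset A$ with $q\in\ell_\partial(x)$ for
all $x\in C$. Through the Euler surjection
$\cO_{\P^N}^{N+1}\to T_{\P^N}(-1)$, a vector representing $q$ defines a section
$\sigma$ of $T_{\P^N}(-1)$ which, at each point $x\ne q$, is nonzero and tangent
to the line joining $x$ and $q$. For $x\in C$, that line is $\ell_\partial(x)$. So
$\sigma\vert_C$ is a nonzero section of the line subbundle
$\cO_C(-1)\cdot\partial$ of $T_{\P^N}(-1)\vert_C$. This is impossible, since this
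subbundle has negative degree.
\end{proof}

\begin{rema}\upshape
Theorem~\ref{two} does not contain Corollary~\ref{debarre}, which allows $e_1=1$.
We do not know whether the conclusion always holds for $e_1=\dots=e_c=1$.
\end{rema}

\end{document}
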